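# Optimal error scaling of linear quantum error mitigation formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum error mitigation leaves a bias that depends on the gate number $N$ and the error rate per gate $\epsilon$. Qin, Chen and Li argued, and observed numerically, that optimising a mitigation formula reduces this bias from $\epsilon N$ to $\epsilon\sqrt N$. We determine the best scaling of linear formulas under local Pauli noise. For sufficiently deep circuits with random single-qubit gates, on any connected layout, $m$ noise levels give a relative root-mean-square bias of order $(\epsilon\sqrt N)^m$. One Clifford training circuit suffices to reach this order, and no linear combination of $m$ noisy values has a better one. At a fixed total error rate, the bias therefore falls as $N^{-m/2}$ instead of $N^{-1/2}$. The case $m=1$ proves the square-root law without an independence assumption. On $n$ qubits, that law has an additional term of order at most $\epsilon n^2$, which some layouts attain.

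## I. Introduction

Error correction needs many physical qubits per logical qubit, and early corrected machines will still make errors that matter. Error mitigation estimates an error-free expected value from the outputs of noisy circuits. Its simplest form is error extrapolation [1, 2]. With $m$ noise levels, Richardson's formula reduces the bias from $O(\epsilon N)$ to $O[(\epsilon N)^m]$. Learning-based protocols instead fit a formula on Clifford circuits, whose error-free outputs can be computed classically [3–5].

Qin, Chen and Li [6] studied how the bias of a fitted formula depends on the circuit size. Averaging over circuits with a common frame of two-qubit gates, they found the scaling $\epsilon\sqrt N$. Their derivation treats the error channels as independent random switches and keeps only the first order in $\epsilon N$. Their bound for extrapolation is of order $\sqrt N$ for every $m$. They note that perfect noise control would do better, but do not quantify the gain.

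Related rigorous results are also of first order. Dalzell, Hunter-Jones and Brandão [7] proved an $\epsilon\sqrt N$ bound on the white-noise approximation to output distributions, for Haar-random two-qubit gates on a ring or a complete graph. Tsubouchi *et al.* [8] bounded the average bias of rescaling by a distance from white noise.

Beyond first order, Urbanek *et al.* [9] rescaled each noisy value with a calibration circuit before extrapolating, and explained the gain heuristically. Filippov *et al.* [10] estimated the error of exponential extrapolation in a model of mirrored circuits. Suchsland *et al.* [11] recently designed fits and filters from the distribution of Pauli-path weights. We know of no earlier proof of the order $(\epsilon\sqrt N)^m$ for $m\ge2$, or of a matching lower bound.

In this work, we prove both. The formula that attains the optimal order is essentially that of Ref. [9], trained on one circuit drawn by the importance Clifford sampling of Ref. [6]. Our contribution is its analysis, the lower bound and the depth at which the scaling sets in. The proofs apply to fixed entangling gates such as CZ, allow the layout to change in time, and do not require $\epsilon N$ to be small.

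The Results section first defines the model and states a concentration property of the accumulated noise. We then derive the upper bounds, including the effect of imperfect noise amplification, and the lower bound. Finally, we show that a condition on the depth is necessary. The Methods section contains the remaining proofs.

## II. Results

### A. Circuit frame and error model

We use the ensemble of Ref. [6]. A *frame* on $n$ qubits consists of the input $|0\rangle^{\otimes n}$, $N$ fixed two-qubit Clifford gates and a non-identity Pauli observable $Q$. Each gate is entangling, i.e. it equals CZ or SWAP·CZ up to single-qubit Clifford gates. There is a slot for a variable single-qubit gate on every qubit after initialisation, and on both qubits after every two-qubit gate.

We require the frame to be a sequence of $d$ *blocks*. A block has at most $b$ layers of gates on disjoint pairs, and its gates connect all $n$ qubits. Different blocks may have different layouts. The periodic-cycling circuits of Ref. [6] have $b=2$, and the usual square-lattice circuits have $b=4$. Each block has between $n-1$ and $bn/2$ gates.

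Only two-qubit gates are noisy. Gate $j$ is followed by fifteen channels, one for each non-identity two-qubit Pauli operator $\sigma$. The channel applies $\sigma$ with probability $(1-e^{-2\lambda_{j\sigma}})/2$. We call $\lambda=(\lambda_{j\sigma})$ a *noise setting* and define its strength as

$$|\lambda|=\max_j\sum_\sigma|\lambda_{j\sigma}|.$$

Physical rates are non-negative, and signed vectors appear as differences of settings. A physical setting is *$\kappa$-uniform* if $\sum_\sigma\lambda_{j\sigma}\ge\kappa|\lambda|$ for every $j$. Gate depolarising noise has fifteen equal rates on each gate.

Let $f_{\mathbf C}$ be the error-free value of a circuit $\mathbf C$, and $y_{\mathbf C,i}$ its value under the setting $\lambda^{(i)}$. A linear formula and its relative root-mean-square error are

$$y'_{\mathbf C}=\sum_i q_i\,y_{\mathbf C,i},\qquad R^2=\frac{\langle(y'_{\mathbf C}-f_{\mathbf C})^2\rangle}{\langle f_{\mathbf C}^2\rangle}.\tag{1}$$

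The average is over independent Haar-random gates in the slots. We write $R_{\rm opt}$ for the minimum over the $q_i$. As in Ref. [6], expected values are exact, so $R$ measures bias and excludes shot noise.

Throughout, $c$ and $C$ are positive constants that depend only on $b$ and, where it appears, $\kappa$. Their values may change between occurrences. They never depend on $n$, $N$, $m$ or $\epsilon$.

### B. Error statistics

Fill the slots with Clifford gates and propagate $Q$ backwards. Let $P_j$ be the part of the propagated operator on the two qubits of gate $j$, at the position of its noise. Then $y_{\mathbf C}=f_{\mathbf C}e^{-X}$, with

$$X=\sum_{j,\sigma}\lambda_{j\sigma}\,[1-\chi_\sigma(P_j)].\tag{2}$$

Here $\chi_\sigma(P)=1$ if $\sigma$ and $P$ commute, and $-1$ otherwise. The circuit is *error-sensitive* if $f_{\mathbf C}=\pm1$. Otherwise $f_{\mathbf C}=0$.

The averages in Eq. (1) involve only second moments of each slot gate, and the Clifford group is a unitary 2-design. This gives the reduction used in Ref. [6],

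$$R^2=\mathbb E_\nu\Big(1-\sum_i q_i e^{-X_i}\Big)^2,\tag{3}$$

where $\nu$ is the uniform distribution on error-sensitive circuits and $X_i$ belongs to $\lambda^{(i)}$.

For uniformly random Clifford slots, the support of the propagated operator is a Markov chain [12]. At gate $j$, the operator $P_j$ is uniform among those with the current support, and conjugation by the gate gives the next support. We number the blocks from the measurement backwards and write $x_t$ for the support after $t$ blocks. On non-empty supports, the chain preserves

$$\pi(x)=3^{|x|}/(4^n-1).$$

A *bridge* is the chain, including its labels $P_j$, conditioned on given non-empty supports $x_0$ and $x_d$. Given the path, the first layer of slots makes the circuit error-sensitive with probability $3^{-|x_d|}$. Hence $\nu$ is a mixture of bridges; the same weighting occurs for noisy shadows [13]. The non-uniform sampler of Ref. [6] (their Algorithm 2, of cost $O(nN)$) leaves the chain unconditioned, so it also gives a mixture of bridges.

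Define the *scrambling time* $\tau$ as the least positive integer with the following property. Any $\tau$ consecutive blocks, traversed in either direction, bring every non-empty support within total variation distance $1/4$ of $\pi$. We show in Methods that $\tau\le Cn$ for every frame with $N\ge Cn^2$.

**Proposition 1.** *Let $N\ge Cn^2$ and $|\lambda|\le\epsilon$, and let $\mu$ be the mean of $X$ in the stationary chain. Every bridge has the following properties.*

*(a) For real $\theta$ with $|\theta|\le c/(\epsilon n\tau)$,*

$$\mathbb E\,e^{\theta(X-\mu)}\le C\exp(C\theta^2\epsilon^2N).\tag{4}$$

*(b) If $\lambda$ is $\kappa$-uniform with strength $\epsilon$, $n\ge C$ and $N\ge C(n\tau)^2$, then $\operatorname{Var}X\ge c\epsilon^2N$.*

The proof is in Methods. Part (a) allows signed rates. Since $\mu$ does not depend on the endpoints, part (a) also holds for mixtures of bridges.

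### C. Error scaling in rescaled extrapolation

Richardson's formula expands $e^{-rX}$ about $X=0$, although $X$ is typically of order $\epsilon N$. Dividing by the signal of a training circuit moves the expansion point to a typical value of $X$.

Choose noise levels $1\le r_1<\dots<r_m$. Draw one error-sensitive circuit $\mathbf T$ from either of the two distributions above, and set

$$y'_{\mathbf C}=\sum_{i=1}^m w_i\,\frac{y_{\mathbf C,i}}{f_{\mathbf T}\,y_{\mathbf T,i}},\qquad w_i=\prod_{k\ne i}\frac{r_k}{r_k-r_i}.\tag{5}$$

The relevant small parameter is

$$s_m=\epsilon\left(\sqrt{N/m}+n\tau\right).$$

**Theorem 1.** *Let $N\ge Cn^2$ and $|\lambda|\le\epsilon$. Suppose that $|\lambda^{(i)}-r_i\lambda|\le\delta\epsilon$ for all $i$, with $0\le\delta\le1$. If $r_ms_m\le c$, then Eq. (5) satisfies*

$$\sqrt{\mathbb E_{\mathbf T}R^2}\;\le\;\prod_{i=1}^m(C\,r_i\,s_m)\;+\;C^m\,\delta\,s_m\sum_{i=1}^m|w_i|.\tag{6}$$

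*In particular, $R_{\rm opt}$ obeys the same bound.*

*Proof.* Draw $\mathbf C$ from $\nu$, independently of $\mathbf T$. Let $u=X(\mathbf C)-X(\mathbf T)$ for the setting $\lambda$. Let $v_i$ be the same difference for the vector $\lambda^{(i)}-r_i\lambda$. By Eq. (3), the left side of Eq. (6) is the $L^2$ norm of

$$\Big(1-\sum_i w_ie^{-r_iu}\Big)+\sum_i w_ie^{-r_iu}(1-e^{-v_i}).\tag{7}$$

Take $\theta=c'/s_m$, with $c'$ so small that $8\theta$ is allowed in Eq. (4). The hypothesis, with $c\le c'$, gives $\theta\ge r_m\ge1$. We also have $\theta^2\epsilon^2N\le c'^2m$. Apply Eq. (4) with both signs to $\mathbf C$ and to $\mathbf T$. The means cancel, and we obtain

$$\mathbb E\,e^{8\theta|u|}\le C^m,\qquad \mathbb E\,e^{8\theta|v_i|/\delta}\le C^m.\tag{8}$$

For $\delta=0$, the $v_i$ vanish and only the first bound is needed.

The first term of Eq. (7) is the error at $r=0$ of polynomial interpolation of $r\mapsto e^{-ru}$. By the Lagrange remainder formula, its modulus is at most

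$$\frac{|u|^m}{m!}\,e^{r_m|u|}\prod_i r_i\;\le\; e^{2\theta|u|}\prod_i\frac{r_i}{\theta}.$$

For the second term,

$$e^{-r_iu}|1-e^{-v_i}|\le e^{\theta|u|}\,|v_i|e^{|v_i|}\le\frac{\delta}{\theta}\,e^{\theta|u|+2\theta|v_i|/\delta}.$$

Taking $L^2$ norms, and using Eq. (8) and the Cauchy–Schwarz inequality, gives Eq. (6). ∎

For exact amplification, $\delta=0$ and only the first term remains. This case need not require knowledge of the noise. Replacing a CZ gate by an odd number $r$ of copies [14] multiplies the rates by exactly $r$ whenever the noise commutes with CZ. Gate depolarising noise and dephasing both do.

Other noise can be amplified by inserting Pauli gates according to a learned model [15]. Then $\delta$ measures the error of that model. The second term of Eq. (6) has the form $\epsilon'\sqrt N$ found in Ref. [6], with $\epsilon'$ proportional to the amplification error $\delta\epsilon$.

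### D. Uncontrolled noise amplification

Imperfect amplification does not force the square-root law. Settings that are not proportional to each other can be combined by multivariate extrapolation [16], and training finds suitable coefficients without knowing the settings.

**Theorem 2.** *Let $N\ge Cn^2$ and $s_m\le c$, and let $\lambda^{(1)},\dots,\lambda^{(M)}$ have strength at most $\epsilon$. Suppose that real numbers $w_i$ satisfy $\sum_iw_i\,p(\lambda^{(i)})=p(0)$ for every polynomial $p$ of degree less than $m$. Then*

$$R_{\rm opt}\le(Cs_m)^m\sum_i|w_i|.$$

*Proof.* Use the formula in Eq. (5) with these $w_i$, and put $u_i=X_i(\mathbf C)-X_i(\mathbf T)$. For fixed circuits, the $u_i$ are the values of one linear function at the points $\lambda^{(i)}$. Therefore

$$\sum_iw_i\sum_{k<m}\frac{(-u_i)^k}{k!}=1.$$

Take $\theta$ as in the previous proof. The Taylor remainder of $e^{-u_i}$ is at most $|u_i|^me^{|u_i|}/m!\le\theta^{-m}e^{2\theta|u_i|}$. The first bound in Eq. (8) applies to each $u_i$, and the triangle inequality completes the proof. ∎

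The extrapolation example of Ref. [6] has a depolarising rate and a dephasing rate, and its two settings differ only in the former. Add a third setting with a different dephasing rate. The three points are not collinear, so the origin is an affine combination of them, with weights that depend only on ratios of rates.

For fixed ratios and $N\ge C(n\tau)^2$, Theorem 2 gives $R_{\rm opt}=O(\epsilon^2N)$. More generally, $m(m+1)/2$ generic settings in this family give $O[(\epsilon\sqrt N)^m]$. Minimising the training loss in Eq. (3) achieves these bounds without knowledge of any rate.

### E. Optimality of the scaling

The lower bound allows arbitrary coefficients and unrelated noise settings.

**Theorem 3.** *Let $n\ge C$ and $N\ge Cm(n\tau)^2$. Let $\lambda^{(1)},\dots,\lambda^{(m)}$ be $\kappa$-uniform settings of strengths $\epsilon_1,\dots,\epsilon_m$. Every linear formula satisfies*

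$$R\ge\prod_{i=1}^m\Big[c\,\min\big(1,\epsilon_i\sqrt{N/m}\big)\Big].\tag{9}$$

The proof assigns one segment of the circuit to each setting. We first bound the error of rescaling a single segment.

**Lemma 1.** *Suppose that $\mathbb E\,e^{|Z-\mu|/s}\le A$ and $\operatorname{Var}Z\ge as^2$, with $a,s>0$. Then*

$$\min_q\mathbb E(1-qe^{-Z})^2\ge c(a,A)\min(1,s)^2,$$

*where $c(a,A)>0$.*

*Proof.* An independent copy $Z'$ gives $\mathbb E(Z-Z')^2\ge2as^2$ and $\mathbb E(Z-Z')^4\le384As^4$. By the Paley–Zygmund inequality, $|Z-Z'|\ge\sqrt a\,s$ with probability at least $a^2/(384A)$. Hence, for every real $z$,

$$\Pr\big(|Z-z|\ge\sqrt a\,s/2\big)\ge a^2/(768A).$$

For $q=e^z$, use $|1-e^{z-Z}|\ge\frac12\min(1,|Z-z|)$. For $q\le0$, the error is at least one. ∎

*Proof of Theorem 3.* Divide the frame into $m$ segments of at least $\lfloor d/m\rfloor$ blocks each. Segment $k$ has $N_k\ge N/(2bm)$ gates and scrambling time at most $\tau$. Condition on the supports at all segment boundaries. Under $\nu$, the segments are now independent bridges. The expectations below are conditional ones.

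Write $X_i=\sum_kX_i^{(k)}$ for the decomposition into segments. Let $\Phi_k=1-q_k^*e^{-X_k^{(k)}}$ be the least-squares residual for setting $k$ on segment $k$, and put $D_k=\mathbb E\Phi_k^2$. The normal equation gives

$$\mathbb E\big[\Phi_ke^{-X_k^{(k)}}\big]=0,\qquad \mathbb E\Phi_k=D_k.$$

Let $\Phi=\prod_k\Phi_k$. By independence, $\mathbb E[\Phi e^{-X_i}]=0$ for every $i$, because the factor from segment $i$ vanishes. Also $\mathbb E\Phi=\mathbb E\Phi^2=\prod_kD_k$. The Cauchy–Schwarz inequality now gives

$$\mathbb E\Big(1-\sum_iq_ie^{-X_i}\Big)^2\ge\frac{(\mathbb E\Phi)^2}{\mathbb E\Phi^2}=\prod_kD_k.$$

By Proposition 1, Lemma 1 applies to $X_k^{(k)}$ with $s=C\epsilon_k\sqrt{N_k}$. Thus $D_k\ge c\min(1,\epsilon_k^2N/m)$ for every choice of boundary supports. Averaging over these supports proves Eq. (9). ∎

Theorems 1 and 3 together give our main result.

**Corollary.** *Let $\lambda$ be $\kappa$-uniform with strength $\epsilon$, and let $\lambda^{(i)}=r_i\lambda$. If $n\ge C$, $N\ge Cm(n\tau)^2$ and $r_m\epsilon\sqrt{N/m}\le c$, then*

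$$\prod_{i=1}^m\Big(c\,r_i\,\epsilon\sqrt{N/m}\Big)\;\le\;R_{\rm opt}\;\le\;\prod_{i=1}^m\Big(C\,r_i\,\epsilon\sqrt{N/m}\Big).\tag{10}$$

For fixed levels and fixed total error rate $\epsilon N$, the optimal bias is $\Theta(N^{-m/2})$. In the notation $\epsilon N^\gamma$ of Ref. [6], the exponent is $\gamma=1-m/2$.

For $m=1$, Ref. [6] shows that $R_{\rm opt}=\Delta/\sqrt{(1-\epsilon_0)^2+\Delta^2}$, where $\epsilon_0$ and $\Delta$ are the mean and standard deviation of the effective depolarising rate. Equation (10) therefore proves $\Delta/(1-\epsilon_0)=\Theta(\epsilon\sqrt N)$, including when $\epsilon N\gg1$.

### F. Onset of the scaling behaviour

Since $\tau\le Cn$, Theorem 1 bounds the error of rescaling by $C\epsilon(\sqrt N+n^2)$ on every deep frame. The second term cannot be reduced in general.

**Theorem 4.** *For every even $n\ge C$ and every $d$ with $Cn\le d\le n^3$, there is a frame of CZ gates with $b=3$ and $Q=Z_1$ that has the following property. For every $\epsilon>0$, some gate depolarising noise, with strength between $\epsilon/2$ and $\epsilon$ on each gate, makes every formula $y'=qy$ satisfy*

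$$R\ge c\min(1,\epsilon n^2).$$

The frame is an open chain in which one final gate joins the two ends. This gate decides at random whether the observable spreads from one end or from both, and that choice affects of order $n^2$ gates. The proof is in Methods.

Without mitigation, $R\le2\epsilon N$ by Eqs. (2) and (3). When $d$ is proportional to $n$ and $\epsilon n^2\le1$, rescaling on these frames thus gains only a constant factor, however large $N$ is. The square-root law does not hold uniformly in $n$, and its worst-case onset is $N=\Theta(n^4)$.

## III. Discussion

In deep circuits, each additional noise level multiplies the optimal bias by a factor of order $\epsilon\sqrt N$. Without rescaling, the corresponding factor in Richardson's bound is $\epsilon N$. The lower bound identifies the resource as the number of noise settings. It is consistent with unbiased probabilistic error cancellation [1], which combines many more.

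These results concern bias. If each target circuit in Eq. (5) is measured $S$ times, the variance is at most $S^{-1}\sum_iw_i^2e^{2X_i(\mathbf T)}$. This grows exponentially with the total error rate, and closely spaced levels make the $w_i$ large. Moreover, $R$ is a relative error: Eq. (11) below implies that $\langle f_{\mathbf C}^2\rangle$ is of order $2^{-n}$ in deep frames. For error-sensitive Clifford circuits, the same bounds hold as absolute errors by Eq. (3).

We have assumed Pauli noise that is independent of the single-qubit gates. The guarantees are averages over those gates and do not cover every individual circuit. They also require depth at least linear in $n$, so they do not replace the logarithmic-depth result for output distributions in Ref. [7].

Two questions remain. Better bounds on $\tau$ for particular layouts would give an earlier onset through the same theorems. We also do not know whether Eq. (9) extends to nonlinear formulas on Haar-random circuits.

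## IV. Methods

### A. Mixing of the support chain

Norms and inner products of functions are taken in $L^2(\pi)$, on non-empty supports.

**Lemma 2.** *Let $K$ be the transition operator of a block, traversed in either direction. If $g$ has mean zero, then $\|Kg\|\le\rho\|g\|$, where $\rho=[1+1/(40b^2)]^{-1/2}$.*

The proof combines the purity recursion for random gates [17] with the argument of Anshu, Arad and Vidick for the detectability lemma [18].

*Proof.* A gate fixes the empty pattern on its two qubits. On the patterns $10,01,11$, CZ has the transition matrix

$$\begin{pmatrix}1/3&0&2/3\\0&1/3&2/3\\2/9&2/9&5/9\end{pmatrix}.$$

This is reversible for the weights $(1,1,3)/5$ and has eigenvalues $1$, $1/3$ and $-1/9$. For SWAP·CZ, the first two columns are exchanged and the eigenvalue $1/3$ becomes $-1/3$.

Let $\Pi_j$ resample a non-empty pattern on gate $j$ with these weights, and put $\bar\Pi_j=1-\Pi_j$. Both are orthogonal projectors. The gate operator $K_j$ is self-adjoint. It is the identity on the range of $\Pi_j$ and has norm at most $1/3$ on the range of $\bar\Pi_j$.

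We first bound $H=\sum_j\bar\Pi_j$, summed over the block. For proper subsets $A$ of the qubits, the functions

$$u_A(x)=2^{|A|}\,\mathbf 1[x\cap A=\emptyset]$$

form a basis. Here $u_\emptyset=1$, and we set $u_A=0$ for the full set.

If the pair $e$ of gate $j$ has exactly one qubit in $A$, then $\Pi_ju_A=\frac25(u_{A\cup e}+u_{A\setminus e})$. Otherwise $\Pi_ju_A=u_A$. For non-empty $A$, the number $k_A$ of gates of the first kind is at least one, by connectivity.

Modulo constants, column $A$ of $H$ has diagonal entry $k_A$ and off-diagonal absolute sum at most $4k_A/5$. By Gershgorin's theorem, every eigenvalue on this quotient is at least $1/5$. Since $H$ is self-adjoint and annihilates constants, $(g,Hg)\ge\|g\|^2/5$ for mean-zero $g$.

Now apply the gate operators in order, with $g_0=g$ and $g_j=K_jg_{j-1}$, ending at $g_*=Kg$. Put $a_j=\|\bar\Pi_jg_{j-1}\|$. Then

$$\|g_j\|^2\le\|g_{j-1}\|^2-\tfrac89a_j^2,\qquad \|g_j-g_{j-1}\|\le\tfrac43a_j,\qquad \|\bar\Pi_jg_j\|\le\tfrac13a_j.$$

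A gate disjoint from gate $i$ commutes with $\bar\Pi_i$ and cannot increase $\|\bar\Pi_ig_j\|$. Therefore $\|\bar\Pi_ig_*\|\le\frac43\sum_ja_j$, where the sum runs over the at most $2b$ gates that share a qubit with gate $i$, including itself. By the Cauchy–Schwarz inequality,

$$\tfrac15\|g_*\|^2\le\sum_i\|\bar\Pi_ig_*\|^2\le\tfrac{16}{9}(2b)^2\sum_ja_j^2\le8b^2\big(\|g\|^2-\|g_*\|^2\big).$$

This is the claim. The reversed block consists of the same operators in the opposite order. ∎

Let $L$ be the least integer with $4^n\rho^L\le1/2$, so that $L\le Cn$. Write $K_{k,l}$ for the kernel of blocks $k+1,\dots,l$. Since $\pi(x)\ge4^{-n}$, Lemma 2 gives

$$\left|\frac{K_{k,l}(x,z)}{\pi(z)}-1\right|\le\frac{\rho^{\,l-k}}{\sqrt{\pi(x)\pi(z)}}\le\frac12\qquad(l-k\ge L).\tag{11}$$

The same holds in reverse, so $\tau\le L$. With a suitable constant, the condition $N\ge Cn^2$ ensures $d\ge4L$. Equation (11) then has two consequences for a bridge from $x$ to $z$.

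**(B1)** The first $k\le d-L$ blocks have density $K_{k,d}(x_k,z)/K_{0,d}(x,z)\in[1/3,3]$ relative to the chain started at $x$. By time reversal, the same bounds hold for the last $k$ blocks relative to the reversed chain started at $z$.

**(B2)** Relative to the stationary chain, blocks $L+1,\dots,d-L$ have density

$$\frac{K_{0,L}(x,x_L)}{\pi(x_L)}\cdot\frac{K_{d-L,d}(x_{d-L},z)}{K_{0,d}(x,z)}\ge\frac16.$$

A density bounded below by $a$ preserves at least a fraction $a$ of any variance, because $\operatorname{Var}Z=\min_h\mathbb E(Z-h)^2$.

### B. Stationary covariances

To realise the stationary chain, take random Clifford slots and an independent, uniformly random non-identity Pauli observable $P$. Let $\hat\sigma_j$ be the error $\sigma$ at gate $j$, propagated to the end of the circuit with its sign ignored. Then $\chi_\sigma(P_j)=\chi_{\hat\sigma_j}(P)$.

Put $D=4^n$. The mean over $P$ of a non-trivial character is $-1/(D-1)$. Hence

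$$\operatorname{Cov}\big[\chi_\sigma(P_j),\chi_{\sigma'}(P_{j'})\big]=\frac{D}{D-1}\left(\Pr[\hat\sigma_j=\hat\sigma'_{j'}]-\frac1{D-1}\right).\tag{12}$$

Let block $t$ have $N_t$ gates, and let $V_t$ be its contribution to $X$ minus its stationary mean. Fix the circuit and $(j,\sigma)$. In each layer, at most one pair $(j',\sigma')$ has $\hat\sigma'_{j'}=\hat\sigma_j$. Summing absolute values in Eq. (12), and using $N_t\le bn/2\le b(D-1)$, gives

$$\mathbb EV_t^2\le4b\epsilon^2N_t,\qquad |V_t|\le bn\epsilon.\tag{13}$$

These bounds hold for signed rates.

Now let $\lambda$ be $\kappa$-uniform with strength $\epsilon$. Each character has variance at least $1/2$, so the diagonal terms contribute at least $\kappa^2\epsilon^2N/30$ to $\operatorname{Var}X$.

Every other covariance is at least $-2/D$, by Eq. (12). If $k$ full blocks separate the two gates, its modulus is also at most $\rho^k$, by Lemma 2. Use the first bound for blocks at distance at most $L$, and the second for the rest. The off-diagonal terms then sum to at least

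$$-\epsilon^2N\,\frac{bn}{2D}\Big(4L+2+\frac1{1-\rho}\Big)\ge-C\epsilon^2N\,n^24^{-n}.$$

For $n\ge C$, any run of blocks with $N$ gates therefore satisfies

$$\operatorname{Var}_\pi X\ge\kappa^2\epsilon^2N/60.\tag{14}$$

### C. Proof of Proposition 1

*Stationary chain.* We use the operator method for Bernstein inequalities on Markov chains [19, 20]. Define

$$M_tg(x)=\mathbb E\big[e^{\theta V_t}g(x_t)\mid x_{t-1}=x\big],$$

so that $\mathbb E_\pi e^{\theta(X-\mu)}=(1,M_1\cdots M_d1)$.

Assume $|\theta|bn\epsilon\le(1-\rho)/4$. Then $|e^{\theta V_t}-1|\le2|\theta V_t|\le(1-\rho)/2$. Put $v=\mathbb EV_t^2$ and split $L^2(\pi)$ into constants and mean-zero functions. The norms of the four components of $M_t$ are bounded by the entries of

$$\begin{pmatrix}1+\theta^2v&2|\theta|\sqrt v\\[2pt]2|\theta|\sqrt v&(1+\rho)/2\end{pmatrix}.$$

The upper-left entry uses $e^h\le1+h+h^2$ for $|h|\le1$. The off-diagonal entries follow by applying the Cauchy–Schwarz inequality to $e^{\theta V_t}-1$. The last entry uses Lemma 2 and the uniform bound on $|e^{\theta V_t}-1|$.

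This matrix has norm at most $1+9\theta^2v/(1-\rho)$. Multiplying over blocks and using Eq. (13), we obtain

$$\mathbb E_\pi e^{\theta(X-\mu)}\le\exp(C\theta^2\epsilon^2N)\qquad\text{for }|\theta|\le c/(\epsilon n).\tag{15}$$

*Fixed starting support.* Couple the chain started at $x$ with a stationary copy, in runs of $\tau$ blocks. Whatever the current supports, their laws at the end of a run are within total variation distance $1/2$. They can thus be made to agree with probability at least $1/2$. After they agree, use the same labels in both copies.

The number $J$ of runs needed obeys $\Pr(J>k)\le2^{-k}$. The two values of $X$ differ by at most $b\epsilon n\tau J$. Since $\mathbb Ee^{aJ}\le2$ when $e^a\le4/3$, Eq. (15) and the Cauchy–Schwarz inequality give

$$\mathbb E_xe^{\theta(X-\mu)}\le\sqrt2\,\exp(C\theta^2\epsilon^2N)\qquad\text{for }|\theta|\le c/(\epsilon n\tau).\tag{16}$$

This holds for any run of consecutive blocks, in either direction, with $N$ and $\mu$ referring to that run.

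*Part (a).* Cut the bridge at the block boundary nearest its middle. By (B1), each half obeys Eq. (16) with an extra factor of three. The Cauchy–Schwarz inequality combines the two halves into Eq. (4).

*Part (b).* Separate the first $L$ blocks and the last $L$ blocks. Each end has $O(n^2)$ gates. By (B1) and Eq. (16) at $\theta=\pm c/(\epsilon n\tau)$, each contributes a standard deviation of at most $C\epsilon n\tau$.

The middle has at least $N/2$ gates. By (B2) and Eq. (14), its standard deviation is at least $c\epsilon\sqrt N$. The triangle inequality gives

$$\sqrt{\operatorname{Var}X}\ge c\epsilon\sqrt N-C\epsilon n\tau,$$

which proves the claim when $N\ge C(n\tau)^2$. ∎

### D. Proof of Theorem 4

Each block is one period of a two-layer CZ brickwork on the open chain $1,\dots,n$. Add one CZ gate on qubits $1$ and $n$ at the end of the circuit, as a third layer of the last block. Then $N=(n-1)d+1\le n^4$.

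Consider first the unconditioned chain started at $\{1\}$. The extra gate leaves the support equal to $\{1\}$ with probability $1/3$, and changes it to $\{1,n\}$ otherwise. Put $t_*=\lfloor n/8\rfloor-1$. Mark the gates of the next $t_*$ periods that lie within $(n/2,n]$. Let $Y$ count the marked gates with $P_j\ne II$.

In the first case, the light cone of qubit $1$ does not reach a marked gate, so $Y=0$. In the second case, the two light cones remain disjoint. The right part $z_t$ of the support then evolves as the brickwork chain started at $\{n\}$, and lies in $[n-2t,n]$.

Let $B$ be the family of non-empty subsets of this interval with size at most $\alpha t$. For $0<\zeta\le2/3$,

$$\frac{\pi(B)}{\pi(\{n\})}=\frac13\sum_{x\in B}3^{|x|}\le\frac13\,\zeta^{-\alpha t}(1+3\zeta)^{2t+1}\le\big[\zeta^{-\alpha}(1+3\zeta)^2\big]^t.$$

Choose $\zeta$ and then $\alpha>0$ so small that the bracket is at most $1/\rho$. For $t\le t_*$, we also have $\pi(B)\le4^{-n/2}$. Lemma 2 applied to the indicator of $B$ gives

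$$\Pr(|z_t|\le\alpha t)\le\pi(B)+\rho^t\sqrt{\pi(B)/\pi(\{n\})}\le4^{-n/2}+\rho^{t/2}.$$

For large $n$ and $t_*/2\le t<t_*$, this probability is at most $1/2$. The following period has at least $|z_t|/2$ marked gates with $P_j\ne II$. Summing over $t$ gives $\mathbb EY\ge cn^2$.

Since $Y=0$ with probability at least $1/3$, we have $\operatorname{Var}Y\ge(\mathbb EY)^2/3\ge cn^4$. By (B1), the same bound holds under $\nu$ with a smaller constant.

Now compare two gate depolarising settings. The first has strength $\epsilon/2$ on every gate. The second has strength $\epsilon$ on the marked gates and $\epsilon/2$ elsewhere. A non-identity two-qubit Pauli operator anticommutes with eight of the fifteen errors, so the two exponents differ by $(8\epsilon/15)Y$. By the triangle inequality, at least one of them has $\operatorname{Var}_\nu X\ge c\epsilon^2n^4$.

For that setting, Proposition 1(a) gives $\mathbb E_\nu e^{|X-\mu|/s}\le C$ with $s=C\epsilon n^2$, because $N\le n^4$ and $\tau\le Cn$. Lemma 1 and Eq. (3) complete the proof. ∎
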